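# The exact domain of symmetric integration against fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a fractional Brownian motion with Hurst parameter $H<1/2$. For every symmetric quadrature rule we determine exactly the locally bounded functions $g$ whose Riemann sums for $\int g(B)\,dB$ converge in probability, and those whose sums are tight. We also classify the limits in law. The correction to the chain rule is always an independent Brownian motion run with the clock $\int L_t^y\,\mu(dy)$, where $L$ is the local time and $\mu$ is a deterministic measure. This gives the weak Itô formulas at $H=1/6,1/10,\dots$ under a necessary and sufficient hypothesis, and a Tanaka formula with critical index $H=1/3$. In every dimension we find the exact $L^2$ domain of the integral of a one-form.

## 1. Introduction

Throughout, $B$ is a fractional Brownian motion (fBm) with $0<H<1/2$, and
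$$r=\frac1{2H}-1>0 .$$
Fix an even probability measure $\nu$ on $[-\frac12,\frac12]$ other than Lebesgue measure. For a locally bounded Borel function $g:\mathbb R\to\mathbb R$, put $f(x)=\int_0^xg$ and
$$R_g(a,b)=(b-a)\int g\Big(\frac{a+b}2+\alpha(b-a)\Big)\nu(d\alpha),\qquad S_n(g,t)=\sum_{0\le j<\lfloor nt\rfloor}R_g(B_{j/n},B_{(j+1)/n}).$$
Let $\vartheta=\nu-\mathrm{Leb}$, and let $\ell\ge1$ be the least integer with $\kappa:=\frac1{(2\ell)!}\int\alpha^{2\ell}\,\vartheta(d\alpha)\neq0$. Put $H_\ell=1/(4\ell+2)$, so that $H>H_\ell$ means $r<2\ell$. The trapezoidal rule has $\ell=1$. Simpson's rule has $\ell=2$ and $\kappa=1/2880$.

The basic questions are for which $g$ these sums define an integral, and what replaces the chain rule when it fails.

### 1.1 Previous results

For Brownian motion, Föllmer, Protter and Shiryaev [FPS] showed that $g\in L^2_{\rm loc}$ suffices for the trapezoidal rule. For $H<1/2$ the following is known.

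* **Above the critical index.** The chain rule holds if $H>H_\ell$ and $f\in C^{4\ell+2}$, and the threshold $H_\ell$ is sharp (Gradinaru, Nourdin, Russo and Vallois [GNRV]; see also [CN]).
* **At the critical index.** For $H=H_\ell$ and smooth $f$ the sums converge in law, with a Brownian correction. This was proved for the trapezoidal rule by Nourdin, Réveillac and Swanson [NRS], and for Simpson's rule by Harnett and Nualart [HN]. Binotto, Nourdin and Nualart [BNN] treated all rules, for $f\in C^{20\ell+5}$ of moderate growth. For further results on smooth or controlled integrands see [HJN, LT, NZ].
* **Irregular integrands.** Matsuda and Perkowski [MP, Proposition 3.5] proved convergence of the trapezoidal sums for $H>1/6$ when $g$ is Hölder of order strictly greater than $r$. Their result holds in any dimension, for closed forms if $H\le1/4$. Ohashi, Russo and Viens [ORV] obtained an isometry and sufficient conditions that reach some borderline examples.

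These conditions on $g$ are sufficient ones. To my knowledge, no necessary and sufficient condition was known for any $H<1/2$, and the possible limits had not been classified.

### 1.2 Results

Let $\mathfrak B^r$ be the local Besov class $B^r_{2,\infty,\rm loc}$. It consists of the $g$ such that, for every $\chi\in C_c^\infty$,
$$\lambda^{2r}\int_{\lambda\le|\xi|\le2\lambda}|\widehat{\chi g}(\xi)|^2d\xi=O(1)\qquad(\lambda\to\infty).$$
Define $\mathfrak b^r$ in the same way with $o(1)$. Let $\mathcal P$ be the class of functions equal almost everywhere to a polynomial of degree less than $2\ell$. Define two classes $\mathcal T\supset\mathcal D$ as follows.

| | $\mathcal T$ | $\mathcal D$ |
|---|---|---|
| $H_\ell<H<1/2$ | $\mathfrak B^r$ | $\mathfrak b^r$ |
| $H=H_\ell$ | $W^{2\ell,2}_{\rm loc}$ | $\mathcal P$ |
| $H<H_\ell$ | $\mathcal P$ | $\mathcal P$ |

**Theorem 1 (exact domain).** *Let $g$ be locally bounded and Borel, and fix $T>0$.*

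*(a) The sequence $S_n(g,T)$ is bounded in probability if and only if $g\in\mathcal T$.*

*(b) It converges in probability if and only if $g\in\mathcal D$.*

*If $g\in\mathcal D$, then $S_n(g,\cdot)\to f(B)$ locally uniformly in probability. Moreover, the sums along any deterministic partitions of $[0,T]$ with vanishing mesh converge in probability to $f(B_T)$.*

Let $L_t^y$ be the local time of $B$, which is jointly continuous [GH]. Let $\beta$ be a Brownian motion independent of $B$. Stable convergence is in the Skorokhod space $D[0,\infty)$, relative to $\sigma(B)$ unless stated otherwise.

**Theorem 2 (all limits in law).** *Let $g\in\mathcal T$ be locally bounded. Every subsequence has a further subsequence along which*
$$S_n(g,t)\longrightarrow f(B_t)+\beta\Big(\int L_t^y\,\mu(dy)\Big)\quad\text{stably},$$
*for a deterministic Radon measure $\mu\ge0$. Conversely, if $H>H_\ell$, every finite measure $\mu\geq0$ with compact support arises in this way from some continuous $g$.*

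The measure $\mu$ is given by formula (7) below. By the converse, Brownian corrections occur at every $H\in(H_\ell,1/2)$, as well as at the known critical value.

**Corollary 3.**

*(a) Let $H=H_\ell$. The sums converge in law if and only if $f\in W^{2\ell+1,2}_{\rm loc}$. In that case*
$$S_n(g,t)\to f(B_t)+\kappa\sigma_\ell\int_0^tf^{(2\ell+1)}(B_s)\,d\beta_s\quad\text{stably},\qquad \sigma_\ell^2=\sum_{k\in\mathbb Z}E\big[B_1^{2\ell+1}(B_{k+1}-B_k)^{2\ell+1}\big].$$

*(b) (Tanaka formula.) Let $g$ have locally bounded variation, with jumps $\Delta g(y)=g(y+)-g(y-)$. If $H>1/3$, the sums converge in probability to $f(B_t)$. If $H<1/3$ and $g$ has a jump, they are not tight. If $H=1/3$, there is $c_\nu>0$ such that*
$$S_n(g,t)\to f(B_t)+c_\nu\,\beta\Big(\sum_y(\Delta g(y))^2L_t^y\Big)\quad\text{stably}.$$

For example, at $H=1/3$ the sums for $\int_0^t\operatorname{sgn}(B)\,dB$ converge stably to $|B_t|+2c_\nu\beta(L_t^0)$.

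Now let $B$ be a $d$-dimensional fBm and $g\in L^2(\mathbb R^d;\mathbb R^d)$. Write $g=g^\parallel+g^\perp$, where $\hat g^\parallel(\xi)$ is parallel to $\xi$ and $\hat g^\perp(\xi)$ is orthogonal to $\xi$. Let $\mathbf S_n(g)$ be the sum at $t=1$ along the path $x+B$, with a scalar product in the definition of $R_g$.

**Theorem 4 (all dimensions).** *Let $H_\ell<H<1/2$. Then $\mathbf S_n(g)$ converges in $L^2(dx\otimes P)$ if and only if both of the following hold:*

*(i) $\lambda^{2r}\int_{\lambda\le|\xi|\le2\lambda}|\hat g^\parallel|^2\to0$ as $\lambda\to\infty$;*

*(ii) $g^\perp\in W^{r,2}$ if $H>1/4$, and $g^\perp=0$ if $H\le1/4$.*

*The squared norm of the limit is $(2\pi)^{-d}\int\big(|\hat g^\parallel|^2a(|\xi|)+|\hat g^\perp|^2b(|\xi|)\big)d\xi$, with $0\cdot\infty=0$, where*
$$a(\rho)=\frac{2(1-e^{-\rho^2/2})}{\rho^2},\qquad b(\rho)=1+2H(1-2H)\int_0^1(1-u)\big(1-e^{-\rho^2u^{2H}/2}\big)u^{2H-2}du .$$

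So the obstruction that Coutin and Qian [CQ] found for the Lévy area at $H\le1/4$ applies to every non-closed square-integrable form. Theorem 4 averages over the starting point, whereas Theorems 1 and 2 do not. For related Sobolev bounds on fractional currents see [FGR].

### 1.3 Method

We do not expand $g$ in a Taylor series. The error on one step is a function of the midpoint and the increment, and it is odd in the increment. When $H<1/2$, this alone forces summable correlations (§2).

Martingale approximation, in the manner of Gordin, McLeish and Hannan [Go, Mc, Ha], then gives an invariance principle with no smoothness hypothesis (§3). Martingale methods were used in [JNNP] to obtain limits of the form $\beta(L_t)$ for occupation functionals of fBm.

For necessity (§5), we show that fBm on a grid contains an i.i.d. component, and we symmetrize by resampling it.

## 2. Decorrelation without smoothness

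We use the Mandelbrot–Van Ness representation
$$B_t=c_H\int\big[(t-u)_+^{H-1/2}-(-u)_+^{H-1/2}\big]dW_u,\qquad t\in\mathbb R.$$
Let $\mathcal F_s$ be generated by the increments of $W$ before time $s$. With $c_0=c_H^2/(2H)$,
$$\operatorname{Var}(B_t\mid\mathcal F_s)=c_0(t-s)^{2H},\qquad 0\le s\le t.\tag{1}$$

Let $\mathbf P=dx\otimes P$, with integral $\mathbf E$, and put $X=x+B$. Conditional expectations are taken at fixed $x$. Under $P$ we take $x=0$. By translation invariance of $dx$, the shifts $(x,W)\mapsto(X_s,W_{s+\cdot}-W_s)$ preserve $\mathbf P$. The $\mathbf P$-law of $X$ is also invariant under time reversal.

For an interval $I=[a,b]$ set
$$Y_I=\tfrac12(X_a+X_b),\qquad Z_I=(X_b-X_a)/|I|^H.$$
Under $\mathbf P$ this pair has law $dy\otimes\gamma$, where $\gamma$ is the standard Gaussian measure. Let
$$\mathcal H=\Big\{F\in L^2(dy\otimes\gamma):\ \int F(y,z)\,\gamma(dz)=0\text{ for a.e. }y\Big\},\qquad F_I=F(Y_I,Z_I).$$
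We write $\|\cdot\|$ for the norms of both $\mathcal H$ and $L^2(\mathbf P)$.

**Lemma 5.** *Let $F,G\in\mathcal H$. The following bounds hold with $C=C(H)$.*

*(a) If $I=[a,b]$ and $0\le s\le a$, then*
$$\|E[F_I\mid\mathcal F_s]\|\le C\Big(\frac{|I|}{b-s}\Big)^{1-H}\|F\|.$$

*(b) If $I,J$ have disjoint interiors and are at distance $u$, then*
$$|\mathbf E[F_IG_J]|\le C\Big(\frac{|I|}{|I|+u}\Big)^{1-H}\Big(\frac{|J|}{|J|+u}\Big)^{1-H}\|F\|\|G\|.$$

*Proof.* For a $3\times3$ correlation matrix $\Gamma$, let $\varrho_\Gamma$ be the density of $N(0,\Gamma)$ with respect to $\gamma^{\otimes3}$. For $\Gamma$ near the identity, $\varrho_\Gamma(w)$ and its first two derivatives in $\Gamma$ are bounded by $C(1+|w|^4)e^{|w|^2/8}$. Hence $\Gamma\mapsto\varrho_\Gamma$ is $C^2$ there, with values in $L^2(\gamma^{\otimes3})$.

(a) Put $\Delta=|I|$ and $u=a-s$. We may assume that $u/\Delta$ is large, since conditional expectation is a contraction. Write
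$$Y_I=E[Y_I\mid\mathcal F_s]+\sigma V,\qquad E[Z_I\mid\mathcal F_s]=\rho N,$$
with $V,N$ independent standard normal variables. The kernel $(t-u)_+^{H-1/2}$ is nonnegative, so $\sigma^2\ge c_0u^{2H}/4$. Also
$$\rho^2\Delta^{2H}=c_H^2\int_u^\infty\big((w+\Delta)^{H-1/2}-w^{H-1/2}\big)^2dw\le C\Delta^2u^{2H-2}.$$
Because $Y_I$ is the midpoint, (1) gives
$$\sigma\Delta^H\operatorname{Cov}(V,Z_I)=\tfrac{c_0}2\big((u+\Delta)^{2H}-u^{2H}\big)\le C\Delta u^{2H-1}.$$
So the correlation matrix $\Gamma$ of $(N,V,Z_I)$ is within $C(\Delta/u)^{1-H}$ of the identity.

Given $\mathcal F_s$, the pair $(V,Z_I)$ has density $\varrho_\Gamma(N,\cdot,\cdot)$. Since $F\in\mathcal H$, we may subtract $1$ from this density:
$$E[F_I\mid\mathcal F_s]=\iint F\big(E[Y_I\mid\mathcal F_s]+\sigma v,z\big)\big(\varrho_\Gamma(N,v,z)-1\big)\gamma(dv)\gamma(dz).$$
Apply Cauchy–Schwarz, and integrate first in $x$ and then with respect to $P$. The result is the bound $\|F\|\,\|\varrho_\Gamma-1\|_{L^2}\le C(\Delta/u)^{1-H}\|F\|$.

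(b) By symmetry, time reversal and stationarity, assume $|J|\le|I|$, that $I$ precedes $J$, and that $I\subset[0,\infty)$. If $u/|I|$ is bounded, apply (a) to $G_J$, with $s$ the right endpoint of $I$.

If $u/|I|$ is large, write $Y_J-Y_I=\sigma V$ with $V$ standard normal. Then $\sigma\ge u^H/2$. Let $p,q,c$ be the correlations of $(Z_I,V)$, $(V,Z_J)$ and $(Z_I,Z_J)$. The identity
$$2(X_t-Y_I)(X_b-X_a)=(X_t-X_a)^2-(X_t-X_b)^2$$
and its analogue for $J$ give $|p|\le C(|I|/u)^{1-H}$ and $|q|\le C(|J|/u)^{1-H}$. The covariance of fBm gives $|c|\le C(|I||J|/u^2)^{1-H}$. Now
$$\mathbf E[F_IG_J]=\int dy\iiint F(y,z)\,G(y+\sigma v,z')\,\varrho_{p,q,c}(z,v,z')\,\gamma(dz)\gamma(dv)\gamma(dz').$$
The function $\varrho_{0,q,0}$ does not depend on $z$, and $\varrho_{p,0,0}$ does not depend on $z'$. We may therefore replace $\varrho_{p,q,c}$ by
$$\varrho_{p,q,c}-\varrho_{0,q,0}-\varrho_{p,0,0}+1,$$
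whose $L^2$ norm is at most $C(|c|+|pq|)$. Cauchy–Schwarz in $(z,z')$ and then in $y$ finishes the proof. ∎

The next lemma transfers estimates from $\mathbf P$ to $P$.

**Lemma 6.** *For $\delta>0$, the $P$-law of $B|_{[\delta,\infty)}$ has a density $\Pi_\delta\le C\delta^{-H}$ with respect to the $\mathbf P$-law of $X|_{[\delta,\infty)}$.*

*Proof.* The density is the conditional density of $B_\delta$ given $(B_{\delta+t}-B_\delta)_{t\ge0}$. This conditional law is Gaussian. By time reversal and (1), its variance is at least $c_0\delta^{2H}$. ∎

## 3. An invariance principle

From now on $t_j=j/n$ and, unless stated otherwise, $h=n^{-H}$. Write $Y_j,Z_j$ for the variables attached to $[t_j,t_{j+1}]$. Put
$$U_j=U_j(F)=F(Y_j,Z_j),\qquad \Lambda_n(F,t)=n^{-1/2}\sum_{1\le j<\lfloor nt\rfloor}U_j.$$
Let $E_j=E[\,\cdot\mid\mathcal F_{t_j}]$ and $P_j=E_{j+1}-E_j$.

### 3.1 Martingale decomposition

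By stationarity, $p_k=\|P_iU_{i+k}\|$ does not depend on $i\ge0$. We have $p_0\le\|F\|$, and $p_k^2=\|E_0U_{k-1}\|^2-\|E_0U_k\|^2$ for $k\ge1$. Lemma 5(a) gives $\sum_{k\ge K}p_k^2\le CK^{2H-2}\|F\|^2$ for $K\geq 1$. Since $H<1/2$, Cauchy–Schwarz on dyadic blocks yields
$$\sum_{k\ge K}p_k\le C(1+K)^{H-1/2}\|F\|.\tag{2}$$

We have the decomposition
$$\sum_{0\le j<m}U_j=\sum_{0\le j<m}E_0U_j+\sum_{k\ge0}\ \sum_{0\le i<m-k}P_iU_{i+k}.\tag{3}$$
Here $\sum_{j<M}\|E_0U_j\|\le CM^H\|F\|$, and each inner sum is a martingale in $m$. Doob's inequality at fixed $x$, together with (2), gives
$$\mathbf E\max_{m\le M}\Big|\sum_{0\le j<m}U_j\Big|^2\le CM\|F\|^2.\tag{4}$$
Apply (4) and Lemma 6 to each block $2^i\le j<2^{i+1}$. Its maximal contribution to $\Lambda_n$ has $L^2(P)$ norm at most $C(2^i/n)^{(1-H)/2}\|F\|$. Summing over $2^i\le nT$, we obtain under $P$
$$E\sup_{t\le T}\Lambda_n(F,t)^2\le CT^{1-H}\|F\|^2.\tag{5}$$

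Define the martingale differences $D_i(F)=\sum_{k\ge0}P_iU_{i+k}(F)$. Expanding in the orthogonal projections $P_i$, and using stationarity and $\|E_0U_j\|\to0$, we get for $k\ge0$
$$\mathbf E[U_0(F)U_k(G)]=\sum_{m\ge0}\mathbf E[P_0U_m(F)\,P_0U_{m+k}(G)].$$
Summing over $k$, and treating $k<0$ symmetrically,
$$Q_n(F,G):=\sum_{k\in\mathbb Z}\mathbf E[U_0(F)U_k(G)]=\mathbf E[D_0(F)D_0(G)].\tag{6}$$
By Lemma 5(b), the $k$th term is at most $C(1+|k|)^{2H-2}\|F\|\|G\|$ in absolute value, uniformly in $n$. Limits of $Q_n$ can therefore be computed term by term.

For $\psi\in C_c(\mathbb R)$, write $\psi F$ for $\psi(y)F(y,z)$.

**Theorem 7.** *Let $F_n\in\mathcal H$ satisfy:*

*(A) $\int F_n(y,z)^2dy\le\Psi(z)$ for a fixed $\Psi\in L^1(\gamma)$;*

*(B) $\|F_n1_{\{|F_n|>\varepsilon\sqrt n\}}\|\to0$ for every $\varepsilon>0$.*

*Then every subsequence has a further subsequence along which*
$$Q_n(\psi F_n,F_n)\to\int\psi\,d\mu\qquad\text{for all }\psi\in C_c(\mathbb R),\tag{7}$$
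*for a finite measure $\mu\ge0$. Along any sequence satisfying (7), $\Lambda_n(F_n,t)\to\beta\big(\int L_t^y\mu(dy)\big)$ stably under $P$.*

If $F_n=F$ is fixed, (A) and (B) hold automatically. Continuity of translations in $L^2(dy)$ then gives (7), with
$$\mu(dy)=\sum_{k\in\mathbb Z}E[F(y,Z_0)F(y,Z_k)]\,dy.\tag{8}$$
This special case is a weighted Breuer–Major theorem in which the weight is only square integrable.

### 3.2 A law of large numbers

Let $\mathbf P_\gamma=\gamma\otimes P$. This is a probability measure, and $\mathbf P_\gamma\le\mathbf P$. Let $\theta_j$ be the shift by $t_j$, and fix $t$. For $G\in L^1(\mathbf P)$, put $\bar G(x)=E[G(x,\cdot)]$ and
$$\delta_n(G)=\mathbf E_\gamma\Big|\frac1n\sum_{0\le j<\lfloor nt\rfloor}E_j[G\circ\theta_j]-\int L_t^{y-x}\,\bar G(y)\,dy\Big|.$$
This is a seminorm, and
$$\delta_n(G)\le2t\,\|G\|_{L^1(\mathbf P)}.\tag{9}$$
Fix an orthonormal family $\phi_1,\dots,\phi_q$ in $L^2((-\infty,1])$. Let $N_j$ be the standard Gaussian vector with coordinates $\sqrt n\int\phi_i(nu-j)\,dW_u$.

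**Lemma 8.** *Suppose that $G_n=G_n(x,N_0)$, that $\sup|G_n|=o(n)$, and that $\int|G_n(x,w)|dx\le\Phi(w)$ for a fixed $\Phi\in L^1(\gamma^{\otimes q})$. Then $\delta_n(G_n)\to0$.*

*Proof.* Write $G_{n,j}=G_n(X_{t_j},N_j)$ and fix a large integer $m$. The terms with $j<m$ contribute $O(m/n)$.

First we replace $E_j$ by $E_{j-m}$. The variables $(E_j-E_{j-m})G_{n,j}$ are orthogonal when their indices differ by at least $m$. Their sum, divided by $n$, therefore has squared norm at most $Cmn^{-1}\sup|G_n|$. This tends to $0$.

Next write
$$X_{t_j}=x+B_j^m+\sigma V,\qquad B_j^m=E_{j-m}B_{t_j},\qquad\sigma^2=c_0(m/n)^{2H}.$$
The joint law of $(V,N_j,E_{j-m}N_j)$ depends only on $m$. As $m\to\infty$, we have $E_{j-m}N_j\to0$ in $L^2$. Also $\operatorname{Cov}(V,N_j)\to0$, because $m^{-H}|u|^{H-1/2}1_{[-m,0]}(u)\to0$ weakly in $L^2$.

Thus, for large $m$, the conditional law of $N_j$ given $V$ and $\mathcal F_{t_{j-m}}$ has a random density $\varrho_m(w)$ with respect to $\gamma^{\otimes q}$. It satisfies $E\varrho_m(w)=1$, and $\varrho_m(w)\to1$ in probability. Hence $E|\varrho_m(w)-1|\to0$. With $\varphi_\sigma$ the $N(0,\sigma^2)$ density,
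$$\big\|E_{j-m}G_{n,j}-(\bar G_n*\varphi_\sigma)(x+B_j^m)\big\|_{L^1(\mathbf P)}\le\int\Phi(w)\,E|\varrho_m(w)-1|\,\gamma^{\otimes q}(dw).$$
The right side does not depend on $n$ or $j$, and tends to $0$ as $m\to\infty$.

Since $\bar G_n$ is bounded in $L^1$, it remains to show that, for fixed $m$,
$$L^n(y):=\frac1n\sum_{m\le j<\lfloor nt\rfloor}\varphi_\sigma(y-B_j^m)\longrightarrow L_t^y\quad\text{in }L^1(dy\otimes P).$$
The Fourier transforms are bounded by $t$, and converge in $L^2(P)$ at each $\xi$. For $k-j\ge2m$, (1) gives
$$\operatorname{Var}(B_k^m-B_j^m)\ge c_0n^{-2H}\big((k-j)^{2H}-m^{2H}\big)\ge c\,(t_k-t_j)^{2H}.$$
Therefore
$$E|\hat L^n(\xi)|^2\le C\frac mn e^{-\sigma^2\xi^2}+C|\xi|^{-1/H}.$$
The first term has integral $O((m/n)^{1-H})$, and the second is integrable at infinity. By Plancherel, $L^n\to L_t$ in $L^2(dy\otimes P)$. These functions are nonnegative and their total masses converge, so Scheffé's lemma gives convergence in $L^1$. ∎

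### 3.3 Proof of Theorem 7

We use the following case of Jacod's stable limit theorem ([J, §3], [JS, §IX.7]). Consider a filtration generated by an initial $\sigma$-field and an independent Brownian motion $W$. Let $\xi_j^n$ be square-integrable martingale differences on the grid $(t_j)$. Suppose that, for all $t$ and $\varepsilon>0$, the sums over $j<\lfloor nt\rfloor$ satisfy in probability
$$\sum E_j(\xi_j^n)^2\to A_t,\qquad\sum E_j[\xi_j^n(W_{t_{j+1}}-W_{t_j})]\to0,\qquad\sum E_j[(\xi_j^n)^21_{\{|\xi_j^n|>\varepsilon\}}]\to0,$$
with $A$ continuous. Then $\sum\xi_j^n\to\beta(A_t)$ stably as a process, with $\beta$ independent of the filtration.

We first work under $\mathbf P_\gamma$, with the filtration $\sigma(x)\vee\mathcal F_t$.

**Step 1: reduction to a martingale.** By (B), we can truncate $F_n$ at a level $o(\sqrt n)$ and recentre it in $z$, changing it by $o(1)$ in $\mathcal H$. Condition (A) persists, with $2\Psi+2\int\Psi\,d\gamma$ in place of $\Psi$. By (5) and the bound on $Q_n$, we may thus assume $\sup|F_n|=o(\sqrt n)$.

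Write $D_j=D_j(F_n)$. By (3),
$$\sum_{0\le j<m}(U_j-D_j)=\sum_{0\le j<m}E_0U_j-\sum_{k\ge1}\ \sum_{(m-k)_+\le i<m}P_iU_{i+k}.$$
Take the maximum over $m\le nT$. The first sum has norm $O(n^H)$. For fixed $K$, the terms with $k\le K$ are uniformly $o(\sqrt n)$. The terms with $k>K$ have norm at most $C\sqrt nK^{H-1/2}$, by Doob's inequality and (2). So it suffices to treat $\xi_j^n=n^{-1/2}D_j$.

Put $D=D_0$ and $D^K=\sum_{k\le K}P_0U_k$. Then
$$\|D-D^K\|\le CK^{H-1/2},\qquad\sup|D^K|=o(\sqrt n).\tag{10}$$
For large $n$ this gives $\mathbf E[D^21_{\{|D|>\varepsilon\sqrt n\}}]\le4\|D-D^K\|^2$. The Lindeberg condition follows.

**Step 2: the bracket.** For $i\in\{0,1\}$ and $k\le K$, the variable $E_iU_k$ is a function of $x$, $(E_iY_k-x)/h$ and $E_iZ_k$. By scaling, the last two are fixed linear functions of $N_0$, for a suitable orthonormal family that does not depend on $n$. We choose this family so that $w_0=\sqrt n(W_{1/n}-W_0)$ is also a linear function of $N_0$.

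By Jensen's inequality and (A),
$$\int|E_iU_k|^2dx\le E_i\Psi(Z_k),$$
and the right side is a fixed integrable function of $N_0$. So Lemma 8 applies to $(D^K)^2$. For $\chi\in C_c$, it also applies to $\chi(x)D^Kw_01_{\{|w_0|\le K\}}$. Letting $K\to\infty$ and using (9) and (10), we get
$$\delta_n(D^2)\to0,\qquad\delta_n(\chi Dw_0)\to0.\tag{11}$$

The measures $\mu_n(dx)=E[D^2]\,dx$ have bounded mass. For $\psi\in C_c$ and fixed $k$, uniform continuity and (A) give $\|(\psi(Y_k)-\psi(x))U_k\|\to0$. With (2), this yields $\|D_0(\psi F_n)-\psi(x)D\|\to0$. By (6),
$$Q_n(\psi F_n,F_n)-\int\psi\,d\mu_n\to0.$$
Thus (7) is equivalent to vague convergence $\mu_n\to\mu$, which holds along subsequences. Since $y\mapsto L_t^y$ is continuous with compact support, (11) shows that the bracket converges to $A_t=\int L_t^{y-x}\mu(dy)$.

**Step 3: orthogonality to $W$.** The functions $b_n(x)=E[Dw_0]$ are bounded in $L^2(\mathbb R)$. We claim that they converge weakly to $0$.

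Take $\psi\in C_c$ and put $v_n(z)=\int\psi(y)F_n(y,z)dy$, which is bounded in $L^2(\gamma)$. We have $P_0w_0=w_0$ and $\|(\psi(Y_k)-\psi(x))w_0\|\to0$. Hence
$$\mathbf E[\psi(x)D^Kw_0]=\sum_{k\le K}E[v_n(Z_k)w_0]+o(1)=E[v_n(Z_0)Z_0]\sum_{k\le K}\operatorname{Cov}(Z_k,w_0)+o(1).$$
The last sum telescopes to $c_H\int_0^1(K+1-u)^{H-1/2}du=O(K^{H-1/2})$. Together with (10), this proves the claim.

Therefore $\int L_t^{y-x}\chi(y)b_n(y)dy\to0$. With probability as close to $1$ as we wish, a suitable $\chi$ equals $1$ on $X([0,t])$. So (11) gives the second condition of Jacod's theorem. We conclude that $\Lambda_n(F_n,\cdot)\to\beta(A)$ stably under $\mathbf P_\gamma$.

**Step 4: starting from $0$.** For $\delta>0$, let $\Lambda_n^\delta$ retain only the terms with $t_j\ge\delta$. Both $\Lambda_n^\delta$ and its limiting clock $A_{t\vee\delta}-A_\delta$ depend only on $X|_{[\delta,\infty)}$.

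Stable convergence under $\mathbf P_\gamma$ allows any test variable in $L^1(\mathbf P)$, because the density of $\gamma$ is positive. Take $\Pi_{\delta'}\zeta$, where $0<\delta'\le\delta$ and $\zeta$ is a bounded functional of the path on $[\delta',\infty)$. By Lemma 6, $\Lambda_n^\delta$ converges under $P$ when tested against every such $\zeta$. These variables are dense in $L^1(\sigma(B))$, so the convergence is stable. Finally let $\delta\to0$, using (5) and the continuity of $A$. ∎

## 4. Sufficiency and limit laws

Let $e_g(a,b)=R_g(a,b)-f(b)+f(a)$. This is $R_g(a,b)$ with $\vartheta$ in place of $\nu$. For $h>0$ define
$$F_g^h(y,z)=h^{-r}z\int g(y+\alpha hz)\,\vartheta(d\alpha).$$
This function is odd in $z$. For $I=[a,b]$ and $h=|I|^H$,
$$e_g(X_a,X_b)=|I|^{1/2}(F_g^h)_I.$$
In particular, for $t\ge1/n$,
$$S_n(g,t)=f(B_{\lfloor nt\rfloor/n})+e_g(0,B_{1/n})+\Lambda_n(F_g^h,t),\tag{12}$$
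and the middle term tends to $0$ by local boundedness.

Since $|\hat\vartheta(u)|\le C\min(1,|u|^{2\ell})$, Plancherel's theorem gives, for $g\in L^2$,
$$\int F_g^h(y,z)^2dy\le C(1+|z|)^{4\ell+2}\omega_g(h)^2,\qquad\omega_g(h)^2:=h^{-2r}\int|\hat g(\xi)|^2\min(1,|h\xi|^{4\ell})\,d\xi.\tag{13}$$

If $g\in\mathcal P$, all errors except the first vanish almost surely, and the convergence statements are immediate. For other $g\in\mathcal T$, choose $\chi_R\in C_c^\infty$ equal to $1$ on $[-R,R]$. Replacing $g$ by $\chi_Rg$ does not change the errors until $B$ leaves $[-R,R]$.

When $r<2\ell$, summing over dyadic annuli shows that $\omega_{\chi_Rg}$ is bounded if $g\in\mathfrak B^r$, and tends to $0$ as $h\to0$ if $g\in\mathfrak b^r$. When $r=2\ell$, it is bounded if $g\in W^{2\ell,2}_{\rm loc}$.

### 4.1 Sufficiency in Theorem 1

For uniform partitions, combine (5), (12) and (13).

For general partitions, assume that $g$ has been cut off. Let the mesh be at most $\eta$, and put $\omega_*=\sup_{h\le\eta^H}\omega_g(h)$. Write $e_I=e_g(X_a,X_b)$ for $I=[a,b]$.

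Let $J\ne I$ be intervals of the partition with $|J|\le|I|$, and let $u$ be the distance from $I$ to any point of $J$. Lemma 5(b) gives
$$|\mathbf E[e_Ie_J]|\le C\omega_*^2\,|I|^{1-H}\,|J|\,u^{H-1}(1+u/|I|)^{H-1}.$$
The sum over such $J$ is at most
$$C\omega_*^2|I|^{1-H}\int_0^\infty u^{H-1}(1+u/|I|)^{H-1}du=C'\omega_*^2|I|.$$
So every subfamily of the partition satisfies $\mathbf E|\sum e_I|^2\le C\omega_*^2\sum|I|$.

Now work under $P$. The intervals $[a,b]$ with $b>2a$ have right endpoints that increase geometrically and are less than $2\eta$. Since $g$ is bounded, they contribute $O(\eta^H)$ in $L^2(P)$.

Group the other intervals according to $a\in[2^{-k},2^{1-k})$. The $k$th group lies in $[2^{-k},2^{2-k}]$. By Lemma 6, it contributes at most $C\omega_*2^{-k(1-H)/2}$. The total error is $O(\eta^H+\omega_*)$, which tends to $0$. ∎

### 4.2 The direct part of Theorem 2

The functions $F_n=F^h_{\chi_Rg}$ satisfy (A), by (13). They also satisfy $|F_n(y,z)|\le C\sqrt n\,h|z|$, which together with (A) gives (B). By Theorem 7 and a diagonal argument, there is a subsequence with a limit measure $\mu_R$ for every integer $R$.

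These measures are consistent. Let $\operatorname{supp}\psi\subset(-R,R)$ and $R'>R$. For fixed $k$, the values of $\psi(Y_0)U_0U_k$ for the two cutoffs can differ only if $B$ oscillates by a fixed positive amount in a time interval of length $O(1/n)$. This event does not depend on $x$, and its probability tends to $0$. By (A), the corresponding terms of $Q_n$ differ by $o(1)$.

Hence $\mu_R=\mu_{R'}$ on $(-R,R)$, and these measures define a Radon measure $\mu$. The assertion follows from (12) on letting $R\to\infty$. ∎

### 4.3 Proof of Corollary 3

The negative statements use the necessity part of Theorem 1, which is proved independently in §5. We may assume that $g$ has been cut off.

(a) Here $r=2\ell$. Dominated convergence on the Fourier side gives
$$F_g^h\to\kappa\,g^{(2\ell)}(y)\,z^{2\ell+1}\quad\text{in }\mathcal H.$$
By (8), the whole sequence satisfies (7) with $\mu(dy)=\kappa^2\sigma_\ell^2\,g^{(2\ell)}(y)^2dy$. The occupation formula gives the stated limit. The converse is Theorem 1(a).

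(b) We have $|\hat g(\xi)|=|\widehat{dg}(\xi)|/|\xi|$, and Wiener's lemma states that
$$\frac1{2\lambda}\int_{-\lambda}^\lambda|\widehat{dg}|^2\to\sum_y(\Delta g(y))^2.$$
Thus $g\in\mathfrak B^{1/2}$, and $g\notin\mathfrak b^{1/2}$ if $g$ has a jump. Since $r=1/2$ exactly when $H=1/3$, Theorem 1 settles the cases $H\ne1/3$.

Let $H=1/3$. The bound (13) holds for every $g$ of bounded variation on $\mathbb R$, with $|\hat g|$ read as $|\widehat{dg}|/|\xi|$. Indeed, $F_g^h(\cdot,z)$ is the convolution of $dg$ with a bounded function of compact support. Consequently
$$\limsup_{h\to0}\|F_g^h\|^2\le C\sum_y(\Delta g(y))^2.$$
By approximation, it is enough to verify (7) for a finite sum $g=\sum a_i1_{[x_i,\infty)}$ with distinct $x_i$. In that case
$$F_g^h(y,z)=h^{-1/2}\sum_ia_iF^*\Big(\frac{y-x_i}h,z\Big),\qquad F^*(y,z)=z\,\vartheta\{\alpha:y+\alpha z\ge0\}.$$
The function $F^*$ vanishes for $|y|>|z|/2$. After rescaling, the cross terms between different $x_i$ tend to $0$ in each term of $Q_n$. So (7) holds with
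$$\mu=c_\nu^2\sum_ia_i^2\delta_{x_i},\qquad c_\nu^2=Q_1(F^*,F^*).$$
If $c_\nu$ were $0$, the sums for $1_{[0,\infty)}$ would converge in probability, contradicting Theorem 1(b). ∎

## 5. Necessity in Theorem 1

### Step 1: an independent component

Given $a_1,\dots,a_M$, put $a_0=-\sum_{j\ge1}a_j$. The spectral representation of fBm gives
$$\operatorname{Var}\sum_{j=1}^Ma_jB_j=c\int_{\mathbb R}\Big|\sum_{j=0}^Ma_je^{ij\lambda}\Big|^2|\lambda|^{-1-2H}d\lambda\ge\varepsilon^2\sum_{j=1}^Ma_j^2.$$
The inequality follows by restricting to $|\lambda|\le\pi$, and $\varepsilon>0$ depends only on $H$. By scaling, we can therefore realize the grid values as
$$B_{t_j}=h(C_j+\varepsilon\eta_j),\qquad1\le j\le M,$$
where the $\eta_j$ are i.i.d. standard normal and independent of the Gaussian vector $(C_j)$.

Take $M=\lfloor nT\rfloor$, and let $\mathcal O$ be the set of odd $j\in[M/2,M)$. For $j\in\mathcal O$, replace $\eta_j$ by an independent copy $\eta_j'$. This produces a vector $(\tilde B_{t_j})$ with the same law. Let $S_n=S_n(g,T)$, and let $\tilde S_n$ be the sum computed from $\tilde B$. The terms involving $f$ telescope, so $S_n-\tilde S_n=\sum_{j\in\mathcal O}\zeta_j$, where
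$$\zeta_j=e_g(B_{t_{j-1}},B_{t_j})+e_g(B_{t_j},B_{t_{j+1}})-e_g(B_{t_{j-1}},\tilde B_{t_j})-e_g(\tilde B_{t_j},B_{t_{j+1}}).$$

Exchanging $\eta_j$ and $\eta_j'$ changes the sign of $\zeta_j$ and leaves the other terms unchanged. The Paley–Zygmund inequality for Rademacher sums therefore gives
$$P\Big(\sum\zeta_j^2>2u^2\Big)\le12\,P(|S_n-\tilde S_n|>u),\qquad u>0.\tag{14}$$
If $S_n$ is bounded in probability, so is $\sum\zeta_j^2$.

If $S_n$ converges in probability, then $\sum\zeta_j^2\to0$ in probability. To see this, fix $\delta>0$ and approximate the limit by a Lipschitz function of finitely many values $B_{s_i}$ with $s_i\le T$. Let $\Phi_n$ be this function evaluated at the points $B_{\lfloor ns_i\rfloor/n}$. The approximation can be chosen so that $\limsup P(|S_n-\Phi_n|>\delta)\le\delta$. The same bound holds for $\tilde S_n-\tilde\Phi_n$, and $\Phi_n-\tilde\Phi_n\to0$ in probability. Hence $S_n-\tilde S_n\to0$ in probability, and (14) applies.

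### Step 2: a deterministic estimate

For $w\in\mathbb R^3$, define a signed measure $\tau_w$ by
$$\int\phi\,d\tau_w=e_\phi(0,w_1)+e_\phi(w_1,w_3)-e_\phi(0,w_2)-e_\phi(w_2,w_3).$$
For any signed measure $\tau$, write $\tau^hg(x)=\int g(x+hu)\,\tau(du)$. Then
$$\zeta_j=h\,\tau^h_{\Xi_j}g(B_{t_{j-1}}),\qquad\Xi_j=h^{-1}\big(B_{t_j}-B_{t_{j-1}},\ \tilde B_{t_j}-B_{t_{j-1}},\ B_{t_{j+1}}-B_{t_{j-1}}\big).$$
The law of $\Xi_j$ is a nondegenerate Gaussian law that does not depend on $j$ or $n$. Fix $R>1$ and set
$$G_j=\zeta_j^2\,1_{\{|B_{t_{j-1}}|\le R,\ |\Xi_j|\le1\}},\qquad a_n=nh^2\int_{|w|\le1}\int_{-R}^R|\tau_w^hg(x)|^2dx\,dw.$$
Local boundedness of $g$ gives $G_j\le Ch^2$.

For large $n$ we have $t_{j-1}\in[T/3,T]$ and $\operatorname{Cov}(B_{t_{j-1}},\Xi_j)=O(h)$. So the joint density of $(B_{t_{j-1}},\Xi_j)$ is bounded above and below on the relevant compact set, and
$$ca_n\le E\sum_{j\in\mathcal O}G_j\le Ca_n.$$

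For $i,j\in\mathcal O$ with $j-i\ge4$, condition successively on
$$B_{t_{i-1}},\ B_{t_i},\ B_{t_{i+1}},\ B_{t_{j-1}},\ B_{t_j},\ B_{t_{j+1}},\ \tilde B_{t_i},\ \tilde B_{t_j}.$$
By (1) and the independence of $\eta_i',\eta_j'$, the conditional variances are at least constant multiples of
$$1,\ h^2,\ h^2,\ (t_j-t_i)^{2H},\ h^2,\ h^2,\ h^2,\ h^2.$$
Thus $(B_{t_{i-1}},\Xi_i,B_{t_{j-1}},\Xi_j)$ has density at most $C(t_j-t_i)^{-H}$, and
$$E[G_iG_j]\le C(a_n/n)^2(t_j-t_i)^{-H}.$$
The pairs with $|i-j|\le2$ contribute at most $Ch^2a_n$ in total. Hence $E(\sum G_j)^2\le C(a_n^2+h^2a_n)$. By Paley–Zygmund,
$$P\Big(\sum\zeta_j^2\ge c'a_n\Big)\ge c'\frac{a_n}{a_n+h^2}.$$
Comparing with Step 1, we conclude that
$$a_n=O(1)\ \text{ if }S_n\text{ is bounded in probability},\qquad a_n=o(1)\ \text{ if }S_n\text{ converges in probability}.\tag{15}$$

### Step 3: regularity of $g$

The measure $\tau_w$ annihilates polynomials of degree less than $2\ell$. On $u^{2\ell}/(2\ell)!$ it takes the value
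$$\mathsf p(w)=\kappa\big[w_1^{2\ell+1}+(w_3-w_1)^{2\ell+1}-w_2^{2\ell+1}-(w_3-w_2)^{2\ell+1}\big],$$
which is a nonzero polynomial. Put $\tau=\int_{|w|\le1}\mathsf p(w)\tau_w\,dw$. This signed measure is supported in $[-1,1]$, and its first nonzero moment has order $2\ell$. Hence
$$\int e^{i\xi u}\tau(du)=\xi^{2\ell}K(\xi),$$
with $K$ smooth and $K(0)\ne0$. Fix $\xi_0>0$ such that $K$ has no zero in $[-4\xi_0,4\xi_0]$. Since $nh^2=h^{-2r}$, Cauchy–Schwarz gives
$$\|\tau^hg\|_{L^2[-R,R]}\le Ch^r\sqrt{a_n}.$$
This is unaffected if we set $g=0$ outside $[-R-1,R+1]$, which we now do.

For $\phi\in C_c^\infty(-4\xi_0,4\xi_0)$, define $g_h$ by $\hat g_h(\xi)=(h\xi)^{2\ell}\phi(h\xi)\hat g(\xi)$. Then $g_h$ is the convolution of $\tau^hg$ with the $h$-rescaling of the Schwartz function whose Fourier transform is $\phi/K$. The functions $\tau^hg$ are uniformly bounded, so
$$\|g_h\|_{L^2[-R+1,R-1]}\le Ch^r\sqrt{a_n}+O(h^\infty).\tag{16}$$
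Here $O(h^\infty)$ means $O(h^k)$ for every $k$.

*Case $r\ge2\ell$.* Take $\phi(0)=1$. Then $h^{-2\ell}g_h\to(-1)^\ell g^{(2\ell)}$ as distributions. By (15) and (16), $g^{(2\ell)}\in L^2(-R+1,R-1)$. Moreover, $g^{(2\ell)}$ vanishes on this interval if $r>2\ell$ or if $a_n\to0$.

*Case $r<2\ell$.* Take $\phi$ with $\xi^{2\ell}\phi(\xi)=1$ for $\xi_0/2\le|\xi|\le3\xi_0$. Let $\chi\in C_c^\infty(-R+1,R-1)$ and $\mathcal A_h=\{\xi_0\le|h\xi|\le2\xi_0\}$. The function $\hat g-\hat g_h$ is bounded in $L^2$, and vanishes within distance $\xi_0/(2h)$ of $\mathcal A_h$. Since $\hat\chi$ decays rapidly, the Fourier transform of $\chi(g-g_h)$ is $O(h^\infty)$ in $L^2(\mathcal A_h)$. By (16),
$$\int_{\mathcal A_h}|\widehat{\chi g}|^2\le Ch^{2r}a_n+O(h^\infty).$$
Every large dyadic annulus is covered by two of the sets $\mathcal A_{n^{-H}}$. So (15) gives the defining condition of $\mathfrak B^r$ or of $\mathfrak b^r$, respectively.

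Since $R$ is arbitrary, Theorem 1 is proved. ∎

### A mean-square lower bound

The same construction gives an estimate that we use twice below. Let $g\in L^2(\mathbb R)$ and $M\ge2$. Work under $\mathbf P$, and resample at all odd $j<M$. The $\zeta_j$ are orthogonal, and
$$\mathbf E\zeta_j^2=h^2E\|\tau^h_{\Xi_j}g\|_2^2\ge ch^2\|\tau^hg\|_2^2.$$
The original and resampled error sums have the same law, and their difference is $\sum\zeta_j$. Therefore
$$\mathbf E\Big|\sum_{0\le j<M}e_g(X_{t_j},X_{t_{j+1}})\Big|^2\ge c\,\frac Mn\,h^{-2r}\int_{|h\xi|\le4\xi_0}|\hat g(\xi)|^2|h\xi|^{4\ell}d\xi.\tag{17}$$
After division by $M/n$, the left side tends to $Q_n(F_g^h,F_g^h)$ as $M\to\infty$.

## 6. The converse in Theorem 2

Assume $r<2\ell$. For $a\in C_c^\infty$, put $g_{a,h}(x)=h^ra(x)\cos(\xi_0x/h)$. As $h\to0$,
$$F:=F^h_{g_{a,h}}=a(y)\cos(\xi_0y/h)\,v(z)+o(1)\quad\text{in }\mathcal H,\qquad v(z)=z\hat\vartheta(\xi_0z).$$
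The Riemann–Lebesgue lemma, applied to each term of (6), gives
$$Q_n(\psi F,F)\to c_*\int\psi a^2,\qquad c_*=\frac12\sum_kE\big[\cos\big(\xi_0(Y_k-Y_0)/h\big)v(Z_0)v(Z_k)\big].\tag{18}$$
By scaling, $c_*$ does not depend on $n$. To see that $c_*>0$, take $a\neq0$ and $\psi=1$ near $\operatorname{supp}a$, and apply (17), noting that $\hat g_{a,h}$ concentrates near $\pm\xi_0/h$.

Given a finite measure $\mu$ with compact support, choose $a_i\in C_c^\infty$, supported in a common compact set, with $c_*a_i^2dx\to\mu$ weakly. Let $(\psi_m)$ be dense in $C_c$ for the uniform norm. Write $h_i=n_i^{-H}$ and $g_i=g_{a_i,h_i}$. Choose $n_i$ inductively so large that:

1. $h_i\le h_{i-1}/8$ and $\|g_i\|_\infty\le2^{-i}$.
2. The part of $g_i$ with frequencies outside $\{\xi_0/2\le|h_i\xi|\le2\xi_0\}$ has $W^{r,2}$ norm at most $2^{-i}$.
3. $\|F^{h_i}_{g_j}\|+\|F^{h_j}_{g_i}\|\le2^{-i}$ for all $j<i$.
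4. For $a=a_i$ and $\psi\in\{\psi_1,\dots,\psi_i\}$, the error in (18) at $n=n_i$ is at most $2^{-i}$.

Condition 3 can be met by (13), because $g_j$ is smooth, $r<2\ell$, and $\|g_i\|_2\to0$ as $n_i\to\infty$.

Let $g=\sum g_i$. It is continuous with compact support. The $a_i$ are bounded in $L^2$, so conditions 1 and 2 give $g\in\mathfrak B^r$. Condition 3 gives $\|F^{h_i}_g-F^{h_i}_{g_i}\|\le i2^{-i}$. By condition 4, (7) holds along $(n_i)$ with the given $\mu$. ∎

## 7. Proof of Theorem 4

Write $\Delta B_j=B_{t_{j+1}}-B_{t_j}$. The Fourier transform of $\mathbf S_n(g)$ in $x$ is $\hat g(\xi)\cdot\int u_n\,dB$. Here $u_n$ vanishes outside $[0,1)$, and on $[t_j,t_{j+1})$ it equals
$$\int\exp\Big(i\xi\cdot\big(\tfrac12(B_{t_j}+B_{t_{j+1}})+\alpha\Delta B_j\big)\Big)\nu(d\alpha).$$
The process $u_n$ depends only on $\xi\cdot B$. The components of $B$ orthogonal to $\xi$ are centred and independent of $\xi\cdot B$. Hence $\mathbf S_n(g^\parallel)$ and $\mathbf S_m(g^\perp)$ are orthogonal for all $n,m$, and the two parts can be treated separately. Put $\rho=|\xi|>0$.

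**The gradient part.** The relevant multiplier is the one-dimensional Riemann sum for $e^{i\rho x}$. Let $\epsilon_n(\rho)$ be its mean-square distance from the exact integral $(e^{i\xi\cdot B_1}-1)/(i\rho)$, whose second moment is $a(\rho)$.

In dimension one, the left side of (17) with $M=n$ equals $(2\pi)^{-1}\int|\hat g(\xi)|^2\epsilon_n(|\xi|)d\xi$. The bounds (4), (13) and (17) hold for every $g\in L^2(\mathbb R)$, and $\epsilon_n$ is continuous. Therefore
$$c\,h^{-2r}(h\rho)^{4\ell}1_{\{h\rho\le4\xi_0\}}\le\epsilon_n(\rho)\le Ch^{-2r}\min\big(1,(h\rho)^{4\ell}\big).$$
Since $r<2\ell$, we have $\epsilon_n(\rho)\to0$ for each $\rho$. So the exact integral is the only possible limit, and convergence holds if and only if $\int|\hat g^\parallel|^2\epsilon_n(|\xi|)d\xi\to0$. By the two-sided bound and summation over dyadic annuli, this is equivalent to (i).

**The divergence-free part.** For a deterministic step function $u$, the second moment of its integral against a scalar fBm is
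$$[u]^2=\frac{H(1-2H)}2\iint_{\mathbb R^2}|u(t)-u(s)|^2|t-s|^{2H-2}ds\,dt.$$
Conditioning on $\xi\cdot B$ gives
$$\mathbf E|\mathbf S_n(g^\perp)|^2=(2\pi)^{-d}\int|\hat g^\perp|^2\,E[u_n]^2\,d\xi.$$
The same identity holds for differences, with $u_n-u_m$ in place of $u_n$.

Pointwise, $u_n(t)\to u(t):=e^{i\xi\cdot B_t}1_{[0,1)}(t)$, and direct computation gives $E[u]^2=b(\rho)$. If $H\le1/4$, then $b(\rho)=\infty$. If $H>1/4$, then $b(\rho)\asymp1+\rho^{2r}$. Fatou's lemma shows that (ii) is necessary.

For sufficiency, let $H>1/4$. For $s,t\in[0,1)$,
$$E|u_n(t)-u_n(s)|^2\le C\min\big(1,\rho^2(|t-s|\vee n^{-1})^{2H}\big),$$
and the left side vanishes if $s$ and $t$ lie in the same grid interval. The pairs in $[0,1)^2$ with $|t-s|\le1/n$ therefore contribute to $E[u_n]^2$ at most
$$C\min(n^{1-2H},\rho^2n^{1-4H}).$$
This is at most $C\rho^{2r}$, and tends to $0$ for fixed $\rho$. On all other pairs, the expected integrand is bounded by a constant times that of $E[u]^2$.

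Hence $E[u_n]^2\le Cb(\rho)$ and $E[u_n-u]^2\to0$. Dominated convergence in $\xi$ proves convergence under (ii), and gives the formula for the norm. ∎

## References

[BNN] G. Binotto, I. Nourdin, D. Nualart, Weak symmetric integrals with respect to the fractional Brownian motion, *Ann. Probab.* 46 (2018); arXiv:1606.04046.

[CN] P. Cheridito, D. Nualart, Stochastic integral of divergence type with respect to fractional Brownian motion with Hurst parameter $H\in(0,1/2)$, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005).

[CQ] L. Coutin, Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, *Probab. Theory Related Fields* 122 (2002).

[FGR] F. Flandoli, M. Gubinelli, F. Russo, On the regularity of stochastic currents, fractional Brownian motion and applications to a turbulence model, arXiv:math/0703100.

[FPS] H. Föllmer, P. Protter, A. N. Shiryaev, Quadratic covariation and an extension of Itô's formula, *Bernoulli* 1 (1995).

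[GH] D. Geman, J. Horowitz, Occupation densities, *Ann. Probab.* 8 (1980).

[GNRV] M. Gradinaru, I. Nourdin, F. Russo, P. Vallois, $m$-order integrals and generalized Itô's formula; the case of a fractional Brownian motion with any Hurst index, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005).

[Go] M. I. Gordin, The central limit theorem for stationary processes, *Dokl. Akad. Nauk SSSR* 188 (1969).

[Ha] E. J. Hannan, The central limit theorem for time series regression, *Stochastic Process. Appl.* 9 (1979).

[HJN] D. Harnett, A. Jaramillo, D. Nualart, Symmetric stochastic integrals with respect to a class of self-similar Gaussian processes, arXiv:1706.03890.

[HN] D. Harnett, D. Nualart, On Simpson's rule and fractional Brownian motion with $H=1/10$, arXiv:1304.7172.

[J] J. Jacod, On continuous conditional Gaussian martingales and stable convergence in law, *Séminaire de Probabilités* XXXI (1997), 232–246.

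[JNNP] A. Jaramillo, I. Nourdin, D. Nualart, G. Peccati, Limit theorems for additive functionals of the fractional Brownian motion, arXiv:2107.14294.

[JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[LT] Y. Liu, S. Tindel, Discrete rough paths and limit theorems, arXiv:1707.01783.

[Mc] D. L. McLeish, A maximal inequality and dependent strong laws, *Ann. Probab.* 3 (1975).

[MP] T. Matsuda, N. Perkowski, An extension of the stochastic sewing lemma and applications to fractional stochastic calculus, arXiv:2206.01686.

[NRS] I. Nourdin, A. Réveillac, J. Swanson, The weak Stratonovich integral with respect to fractional Brownian motion with Hurst parameter $1/6$, arXiv:1006.4238.

[NZ] D. Nualart, R. Zeineddine, Symmetric weighted odd-power variations of fractional Brownian motion and applications, arXiv:1711.04085.

[ORV] A. Ohashi, F. Russo, F. Viens, The isometry of symmetric-Stratonovich integrals w.r.t. fractional Brownian motion $H<1/2$, arXiv:2309.09871.
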